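\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\done}{$\diamondsuit$\medskip}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{\S#1}\medskip}
\newcommand{\sub}[1]{\medskip\noindent\textbf{\S#1}}
\newcommand{\case}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\begin{center}
\textbf{The surfaces of positive genus whose pants graph has convex strata.}

[Claude. Autonomous unpublished manuscript]
\end{center}

\noindent\textsc{Abstract}: We prove that, for a surface of positive genus, every stratum of the pants graph is totally geodesic if the complexity is at most $3$, and some stratum fails even to be convex if the complexity is at least $4$. This decides a conjecture of Aramayona, Parlier and Shackleton for each such surface. In particular, it holds for the closed surface of genus $2$ and for no closed surface of higher genus.

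\medskip\noindent\textsc{Keywords}: pants complex; totally geodesic subgraph; Weil-Petersson metric

\sect{1. Introduction.}

Let $\Sigma=\Sigma_{g,n}$ be the compact, connected and orientable surface of genus $g$ with $n$ boundary components, and suppose its \textit{complexity} $\kappa(\Sigma)=3g+n-3$ is positive. The \textit{pants graph} $\Pa(\Sigma)$ of Hatcher-Thurston [HT] has a vertex for each pants decomposition and an edge of length $1$ for each elementary move. We write $d$ for its metric. The pants decompositions containing a multicurve $Q$ span the \textit{stratum} $\Pa_Q$, whose intrinsic metric is written $d_Q$.

By a theorem of Brock [B], the pants graph is a coarse model for the Weil-Petersson metric, and the strata of the Weil-Petersson completion are totally geodesic [W]. Aramayona, Parlier and Shackleton conjectured in [APS1] that the strata of the pants graph are totally geodesic too. They proved this when $\Pa_Q$ is a Farey graph [APS1], and when $Q$ is a $2$-handle multicurve [APS2]. Taylor-Zupan [TZ] extended the latter theorem to all products of Farey graphs; see also Est\'evez [E]. Aramayona-Lecuire-Parlier-Shackleton [ALPS] used forgetful maps to treat connected subsurfaces of full genus, and deduced the conjecture for $\Sigma_{0,6}$. Our main result decides the conjecture for every surface of positive genus.

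\begin{theorem}\label{main}
Let $\Sigma$ have positive genus. The following are equivalent.
\begin{enumerate}
\item[(i)] $\kappa(\Sigma)\le 3$.
\item[(ii)] Every stratum of $\Pa(\Sigma)$ is totally geodesic.
\item[(iii)] Every stratum of $\Pa(\Sigma)$ is convex.
\item[(iv)] The stratum of a non-separating curve is totally geodesic.
\end{enumerate}
\end{theorem}

Thus the $2$-handle hypothesis can be dropped from the main theorem of [APS2] in complexity $3$, and on no larger surface of positive genus. The new totally geodesic strata are copies of $\Pa(\Sigma_{0,5})$ and $\Pa(\Sigma_{1,2})$. They are not products of Farey graphs, and forgetful maps do not reach them because the genus drops. We treat them by the following theorem.

\begin{theorem}\label{project}
Let $\Sigma$ be $\Sigma_{1,3}$ or $\Sigma_{2,0}$, and let $Y$ be obtained by cutting $\Sigma$ along a non-separating curve $\gamma$. Let $\nu_0,\ldots,\nu_N$ be a geodesic in $\Pa(\Sigma)$ whose ends contain pants decompositions $\omega_0$ and $\omega_N$ of $Y$. Then $\omega_0$ and $\omega_N$ are at distance at most $N$ in $\Pa(Y)$.
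\end{theorem}

With one more boundary component, the stratum is distorted by a definite factor.

\begin{theorem}\label{short}
Let $\gamma$ be a non-separating curve on $\Sigma_{1,4}$ or $\Sigma_{2,1}$. For each $m\ge2$ there are vertices $\mu,\mu'$ of $\Pa_\gamma$ such that
\begin{align*}
d(\mu,\mu')&\le 6m+6, & d_\gamma(\mu,\mu')&\ge 7m &&\text{on }\Sigma_{1,4},\\
d(\mu,\mu')&\le 12m+4, & d_\gamma(\mu,\mu')&\ge 12m+\tfrac14(m-10) &&\text{on }\Sigma_{2,1}.
\end{align*}
\end{theorem}

An observation of Lecuire, recorded in [ALPS], turns Theorem \ref{main} into a statement about arbitrary pairs of vertices.

\begin{corollary}\label{finite}
Let $\Sigma$ have positive genus. Any two vertices of $\Pa(\Sigma)$ are joined by only finitely many geodesics if and only if $\kappa(\Sigma)\le3$.
\end{corollary}

We do not decide the conjecture for spheres with at least seven holes, nor whether multicurves of codimension $2$ have totally geodesic strata on every surface.

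Terminology is collected in \S2. We prove Theorem \ref{project} in \S3 and Theorem \ref{short} in \S4, and these two sections can be read independently. Theorem \ref{main} is deduced in \S5, and Corollary \ref{finite} in \S6.

\sect{2. Background and definitions.}

Curves are essential, non-peripheral and taken up to isotopy, and $\iota$ denotes intersection number. We freely regard boundary components as punctures.

\sub{2.1. Moves and paths.} An elementary move replaces one curve of a pants decomposition by another meeting it minimally. The two curves fill the \textit{support} of the move. This is a $1$-holed torus for an \textit{S-move} and a $4$-holed sphere for an \textit{A-move}. Curves in the support have slopes in $\mathbb{Q}\cup\{\infty\}$, and the move exchanges two slopes adjacent in the Farey graph.

A subgraph is \textit{convex} if it contains some geodesic between any two of its vertices, and \textit{totally geodesic} if it contains all of them. A path \textit{visits} a sequence of curves if they belong, in the given order, to vertices of the path.

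\sub{2.2. Arcs.} As in [APS2], an arc is a \textit{wave} if its ends lie at the same puncture and a \textit{seam} otherwise. We identify a seam with the curve surrounding it. A vertex of $\Pa(\Sigma_{0,5})$ is then a pair $(a,b)$ of disjoint seams with four distinct ends. Two vertices $(a,b)$ and $(a,b')$ are adjacent when $b$ and $b'$ meet only at one common end.

\sub{2.3. Forgetful maps.} Filling in punctures sends pants decompositions to pants decompositions, and sends each move either to a move or to a single vertex [ALPS]. On a sphere, the support of a move divides the punctures into four \textit{parts}. The move survives exactly when each part retains a puncture.

\sub{2.4. Twisting.} Write $T_c$ for the Dehn twist about $c$. We use two standard facts. First, the annular projection distance $d_c$ of Masur-Minsky is defined on curves crossing $c$, satisfies the triangle inequality, and has $d_c(a,T_c^kb)\to\infty$ as $k\to\infty$. It is at most $3$ for disjoint curves, and for the two curves of a move whose support contains $c$ [MasMi, Lemma 2.3]. So it grows by a bounded amount at each step of a path that does not visit $c$.

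Second, if $w_1,w_2$ are disjoint curves and $h=T_{w_1}T_{w_2}^{-1}$, then by Ivanov [I, Lemma 4.2] any two curves $a,c$ satisfy
\begin{equation}\label{ivanov}
\iota(h^ka,c)+\iota(a,c)\ \ge\ (|k|-2)\sum_{j=1,2}\iota(a,w_j)\,\iota(c,w_j).
\end{equation}

\sub{2.5. Traces.} From now on $\gamma$ is a non-separating curve, $Y$ is the result of cutting along it, and $p,q$ are the two new punctures. A seam from $p$ to $q$ is a \textit{bridge}. Realise all curves as hyperbolic geodesics. The \textit{trace} of a multicurve $\nu$ not containing $\gamma$ is the set of isotopy classes of components of $\nu\cap Y$. It consists of curves, bridges and waves. Since $\nu\cap Y$ has equally many ends at $p$ and at $q$,
\begin{equation}\label{balance}
\text{a trace has a wave at $p$ if and only if it has a wave at $q$.}
\end{equation}
We call such a trace \textit{wavy}.

A trace cuts $Y$ into \textit{faces}, with corners at $p$ and $q$. For a pants decomposition, each face is a piece of a pair of pants cut along arcs of $\gamma$. It is therefore a triangle, a quadrilateral, a monogon or bigon with one hole, or a pair of pants. Here a \textit{hole} is a component of $\partial\Sigma$ or a side of a curve of the trace. The \textit{area} of a piece is its number of corners minus twice its Euler characteristic. Area is additive; compare the count for cornered subsurfaces in [TZ].

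\sect{3. One proof of Theorem \ref{project}.}

As in [APS1] and [APS2], we project paths and not single vertices. At each time we keep several candidates in $\Pa(Y)$, enough to follow any subsequent move.

Call a pants decomposition of $\Sigma$, or its trace, \textit{complete} if it contains a pants decomposition of $Y$. After subdividing the geodesic we may assume only its ends are complete. The case $N\le1$ is clear, so let $N\ge2$. If $\gamma$ lies in the support of a move, or misses its interior, then both ends of the move are complete. Hence no $\nu_t$ contains $\gamma$, and $\gamma$ meets each support in a non-empty set of arcs.

For a vertex $\omega$ of $\Pa(Y)$, write $\omega\preceq k$ if its distance from $\omega_0$ is at most $k$. When discussing the move from $\nu_t$ to $\nu_{t+1}$, we write $X$ for its support and $A$, $A'$, $B$ for the traces of $\nu_t$, $\nu_{t+1}$, $\nu_t\cap\nu_{t+1}$. The traces $A$ and $A'$ cross at most twice, and differ only in pieces of $X$ of area at least $2$. A separating curve that crosses $\gamma$ yields waves, so $X$ is a $4$-holed sphere unless $B$ is wavy.

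One local picture is needed for both surfaces. Let $\Omega$ be a bigon with corners $p,q$ and two holes. Its \textit{core} is the curve surrounding both holes. The bridges separating the holes form a sequence $e_n$, $n\in\mathbb{Z}$, in which consecutive terms differ by a half twist. For $k\in\mathbb{Z}+\frac12$, let $W_k$ be the pair of waves in $\Omega$, one at $p$ and one at $q$, missing both $e_{k-1/2}$ and $e_{k+1/2}$.

\begin{lemma}\label{bigon}
Suppose the sides of $\Omega$ belong to $B$, and neither $A$ nor $A'$ has a wave outside $\Omega$. Inside $\Omega$, each of $A,A'$ consists of the core, or of one $e_n$, or of some $W_k$ and at most one of $e_{k\pm1/2}$. If one contains $W_k$, the other is contained in $W_k\cup\{e_{k\pm1/2}\}$. If they contain $e_m$ and $e_n$, then $|m-n|\le1$.
\end{lemma}

\pf By (\ref{balance}), if there are waves then there are exactly two, surrounding different holes. The list of faces gives the first assertion. The others hold because $W_k$ crosses the core, each other $W_l$ and each other $e_n$ at least four times, while $\iota(e_m,e_n)=2|m-n|-1$ for $m\ne n$. \done

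\sub{3.1. The $3$-holed torus.} Here $Y$ is a sphere with punctures $p,q,1,2,3$. An incomplete trace without waves has one of two types. \textit{Type E} consists of three bridges. \textit{Type K} consists of two bridges and a curve surrounding two of $1,2,3$.

In either type, consider a face that is a bigon with hole $i\in\{1,2,3\}$. Let $p_i,q_i$ be the seams in it from $i$ to $p,q$. Let $c$ be the curve missing the bigon and surrounding the other two numbered punctures. We call the adjacent vertices $(c,p_i)$ and $(c,q_i)$ \textit{middle vertices}.

Type K has two middle vertices. In type E, the vertices $(p_i,q_j)$ with $i\ne j$ form a hexagon in $\Pa(Y)$. Each of the six middle vertices spans a triangle with a side of the hexagon, and those on opposite sides are adjacent.

In a wavy trace, a wave at $p$ cuts off one or two numbered punctures from $q$. In the first case assign to it the curve surrounding $p$ and that puncture, and in the second the curve surrounding the two punctures. Do likewise at $q$. An \textit{anchor} is a vertex of $\Pa(Y)$ formed by the curves of a wave at $p$ and a wave at $q$. As there are only three numbered punctures, one of $p,q$ carries just one wave, and any two anchors are adjacent. A complete wavy trace has its pants decomposition as its only anchor.

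Suppose $\Omega$ has holes $1,2$, and $W_k$ surrounds $p_1$ and $q_2$. Then the path
$$H_k:\qquad (p_3,q_2),\quad (p_1,q_2),\quad (p_1,q_3)$$
is centred on the anchor. It lies in the hexagons of both traces of type E given by $e_{k\pm1/2}$.

We prove the following about $A$, by induction on $t$.
\begin{itemize}
\item If $A$ is complete, its pants decomposition is $\preceq t$.
\item If $A$ is wavy, some anchor is $\preceq t$, or else the previous trace had type E and some vertex of $H_k$ is $\preceq t$.
\item If $A$ has type K, some middle vertex is $\preceq t$.
\item If $A$ has type E, two vertices at distance $2$ in its hexagon are $\preceq t$, or some middle vertex is $\preceq t-1$.
\end{itemize}

If $B$ is wavy, any anchor of $B$ is an anchor of both $A$ and $A'$, and is $\preceq t+1$. Otherwise $B$ consists of two or three bridges, or of one or two bridges and a curve $c$ surrounding two numbered punctures. In each case the move takes place in a bigon $\Omega$ as in Lemma \ref{bigon}.

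Suppose $c$ is a hole of $\Omega$. Each $e_n$ gives a trace of type K. The core gives a complete trace, whose vertex is adjacent to all the middle vertices of these traces. The anchor of $W_k$ is a middle vertex for both $e_{k\pm1/2}$. The inductive step now follows from Lemma \ref{bigon}.

Suppose instead the holes of $\Omega$ are $1,2$. If $A$ has type K and $A'\neq A$, then $A'$ has type E and inherits the middle vertices. If $A$ is wavy, some vertex of $H_k$ is $\preceq t$. (If the waves were created by the previous move, that move had the same support.) Then the anchor is $\preceq t+1$, and so are the two neighbours of that vertex in either hexagon containing $H_k$. This settles the step.

Finally let $A$ have type E. Two non-opposite vertices of its hexagon are $\preceq t$. One of them involves the puncture $3$, so is adjacent to a middle vertex containing the core of $\Omega$. This deals with $A'$ of type K.

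In the remaining cases $A'$ contains $W_k$, or has type E with $H_k$ in its hexagon, for some $H_k$ in the hexagon of $A$. It is enough to show that a vertex of $H_k$ is $\preceq t$, or that both ends of $H_k$ are $\preceq t+1$. Two vertices at distance $2$ that both avoid $H_k$ are adjacent to its two ends. If a middle vertex is $\preceq t-1$, then the whole hexagon is $\preceq t+1$. The induction is complete, and $\omega_N\preceq N$.

\sub{3.2. The pants graph of the $2$-holed torus.} For the rest of \S3, let $\Sigma=\Sigma_{2,0}$. The \textit{slope} of a non-separating curve of $Y$ is its class on the closed torus. A vertex of $\Pa(Y)$ is either a pair $P$ of curves of the same slope, or consists of a bridge $e$ and the curve of some slope $u$ missing it. We write the latter as $(e,u)$. It is adjacent to $(e,u')$ when $u'$ is adjacent to $u$, and to any pair $P$ of slope $u$ that meets $e$ exactly once.

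A \textit{couple} is a set $E=\{e,e'\}$ of two disjoint bridges. Their union is a closed loop, of some slope $v$. One curve of slope $v$ misses $E$. Two others run along the loop and pass $p$ and $q$ on opposite sides. Each of these forms a pair with the first, giving adjacent vertices $P^+$ and $P^-$. Put
$$\Pi(E)=\{P^+,\ P^-,\ (e,v),\ (e',v)\}.$$
Every vertex of $\Pi(E)$ is within distance $1$ of both $P^+$ and $P^-$.

A \textit{square} is a set of four disjoint bridges. It lifts to the unit grid of the plane, with $p$ and $q$ the even and odd lattice points. Its two \textit{slopes} are those of the diagonals, and they are adjacent. For each slope $u$, the lines midway between the diagonals form a pair $P(u)$ adjacent to $(e,u)$ for all four bridges $e$. The following facts can be read off from the grid.
\begin{itemize}
\item A couple of perpendicular bridges has one of the slopes $u$ of the square, and $P(u)$ is one of its $P^\pm$.
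\item A couple of collinear bridges has slope $v$ adjacent to both slopes of the square. The other two bridges can be named $f^\pm$ so that $(f^\pm,v)$ is adjacent to $P^\pm$.
\item Call two squares \textit{neighbours} if they share exactly three bridges. They then share one slope $u$ and the pair $P(u)$, and their three slopes are pairwise adjacent.
\end{itemize}

A couple $E$ is \textit{ready at $k$} if some vertex of $\Pi(E)$ is $\preceq k$. A square is \textit{ready at $k$} if one of the following holds.
\begin{enumerate}
\item[(R4)] $(e,u)\preceq k$ for all four bridges and one slope.
\item[(R3)] $(e,u)\preceq k$ for three bridges and both slopes.
\item[(R2)] $(e,u)\preceq k-1$ for two bridges and one slope.
\item[(R1)] $(e,u)\preceq k-1$ for one bridge and both slopes.
\end{enumerate}
It is \textit{$u$-ready at $k$} if (R4) or (R2) holds for the slope $u$.

\begin{lemma}\label{ready}
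If a couple is ready at $k$, then every square containing it is ready at $k+2$. If a square is ready at $k$, then its couples and its neighbours are ready at $k+1$, and it is $u$-ready at $k+1$ for each of its slopes $u$.
\end{lemma}

\pf Let $E$ be a couple of slope $v$ in a square. If $(e,v)\preceq k$ with $e\in E$, then (R1) holds at $k+2$. If $P^+\preceq k$ or $P^-\preceq k$, then at $k+2$ we have (R4) in the perpendicular case and (R3) in the collinear case.

Now let the square be ready at $k$. Under (R4) or (R3), some $e\in E$ has $(e,v)\preceq k+1$. Under (R2) or (R1), some bridge $f$ of the square has $(f,v)\preceq k$, so one of $P^\pm$ is $\preceq k+1$.

Next take a neighbour, with common slope $u$. Restricting to the three common bridges turns (R4), (R3), (R2) at $k$ into (R3), (R2), (R1) at $k+1$. Under (R1) we have $P(u)\preceq k$, which gives (R4) for the neighbour.

Lastly, for either slope, (R4) and (R1) at $k$ give (R4) at $k+1$, while (R3) and (R2) give (R2). \done

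\sub{3.3. Traces and moves in genus $2$.} An incomplete trace without waves is either a square or of \textit{type K}, meaning a couple and the curve missing it.

By (\ref{balance}), a wavy trace has exactly two waves. They have a common slope $v$ and cut $Y$ into two \textit{cylinders}, whose cores form a pair $P$. The bridges in a cylinder form a sequence $a_i$, $i\in\mathbb{Z}$. The trace meets each cylinder in its core, in one bridge, or in two consecutive bridges. A \textit{flip} exchanges $\{a_{i-1},a_i\}$ and $\{a_i,a_{i+1}\}$. A \textit{cell} is a square formed by two consecutive bridges from each cylinder. It has $v$ as a slope, with $P(v)=P$.

We now list the moves, drawing curves in $X$ as straight lines in its usual flat model. We use the fact that a slope strictly between two adjacent slopes has all its Farey neighbours in the closed interval between them.

If $B$ is not wavy, then it is a square, or it contains a curve and Lemma \ref{bigon} applies, or we are in one of the next two cases.

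\case{Hexagon moves: $B$ consists of three bridges.} The parallel classes of $\gamma\cap X$ form a tree on the four boundary components of $X$. These components are glued in pairs, and paired components meet $\gamma$ equally often. So the tree is a path, and its two inner vertices are the two sides of one curve $\beta$.

Cutting along the tree gives the rectangle $[0,2]\times[0,1]$. The corners $1,\ldots,6$ of the hexagonal face of $B$ correspond, in cyclic order, to the left side, the two halves of the bottom, the right side and the two halves of the top. The sides $12,34,45,61$ of the hexagon lie on $\beta$. The chords of a given slope yield these diagonals:
$$\begin{array}{c|cccccc}
\text{slope}&0&1/2&1&\infty&-1&-1/2\\\hline
\text{diagonals}&14&15,\,24&25&26,\,35&36&13,\,46
\end{array}$$
A slope between two cyclically consecutive entries yields the union of their diagonals. Long diagonals are bridges and short ones are waves. Thus $A$ and $A'$ do not cross, except in the moves $0\leftrightarrow\pm1$ between neighbouring squares and the move $0\leftrightarrow\infty$.

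\case{Annulus moves: $B$ is a couple.} Now $\gamma\cap X$ has two disjoint classes of seams, say of slope $\infty$. The slope $\infty$ gives the trace of type K. An integer slope adds two arcs across the annular face of $B$, using all four corners. These are two bridges or two waves, according to parity. A slope between consecutive integers gives the union of their arcs.

\smallskip
The curve of slope $\pm1$ in a hexagon move, or of integer slope in an annulus move, crosses every arc of $\gamma\cap X$. It is therefore \textit{dominant}: it meets $\gamma$ more often than either other curve of its pants decomposition.

\case{S-moves.} If $\gamma\cap X$ has three classes, the trace does not change. If it has two, of slopes $0$ and $\infty$, they leave a quadrilateral. A slope $r$ gives one diagonal for $|r|<1$, the other for $|r|>1$, and neither for $|r|=1$. A flip therefore occurs only in the move $0\leftrightarrow\infty$, and then each of the two triangles has just one side on the curve replaced.

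If there is one class, of slope $\infty$, it leaves a cylinder. The slope $\infty$ gives the core, an integer $i$ gives $a_i$, and slopes between $i$ and $i+1$ give $a_i,a_{i+1}$. In particular, an S-move never turns two bridges into a core.

\begin{lemma}\label{cyl}
Suppose $A$ and $A'$ are wavy, with the same waves. If both cylinders change, then both gain a bridge, both lose a bridge, or both are flipped. If just one changes, then its core appears or disappears, or it is flipped, or its old and new bridges are disjoint.
\end{lemma}

\pf The lists above and Lemma \ref{bigon} leave only A-moves in which the changing pieces are quadrilaterals or cylinders. A single quadrilateral presents no difficulty.

A cylinder is cut out of $X$ by two waves, and the other pieces have area at most $1$. Replacing these waves by the seams they surround gives the picture for annulus moves. So the old and new arcs are disjoint unless the core is involved.

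If there are two quadrilaterals, the classes of $\gamma\cap X$ form a $4$-cycle, or a $2$-cycle with a pendant edge on each side. A curve yields no diagonal in a quadrilateral exactly when it crosses the two pairs of opposite corners equally often. In either configuration this is the same equation for both quadrilaterals. So one has a diagonal if and only if the other does. \done

\sub{3.4. The induction in genus $2$.} For a wavy trace $A$, let $O(A)$ consist of $P$, the vertices $(e,v)$ for bridges $e\in A$, and $\Pi(E)$ for each couple $E\subset A$ lying in one cylinder. All of $O(A)$ is within distance $1$ of $P$. We prove the following by induction on $t$.
\begin{itemize}
\item If $A$ is complete, its pants decomposition is $\preceq t$.
\item If $A$ has type K, its couple is ready at $t-1$.
\item If $A$ is a square, it is ready at $t$. It is ready at $t-1$ unless the previous move was \textit{exceptional}: a hexagon move $0\to\pm1$, or an annulus move $\infty\to n$ or $n\pm1\to n$ with $n\in\mathbb{Z}$.
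\item If $A$ is wavy and incomplete, one of the following holds.
\begin{enumerate}
\item[(a)] Some vertex of $O(A)$ is $\preceq t-2$, or $A$ contains a core and some vertex of $O(A)$ is $\preceq t-1$.
\item[(b)] $A$ has no core and at most three bridges, and these lie in a cell ready at $t-1$.
\item[(c)] $A$ has four bridges, forming a cell $v$-ready at $t$.
\item[(d)] The previous move was an annulus move from $\infty$, or a hexagon move $0\to\infty$.
\end{enumerate}
\end{itemize}
Lemma \ref{ready} is used throughout without further mention.

\case{Case 1: $A$ is complete.} If its vertex is a pair $P$, then $A'$ is wavy with a core and (a) holds. If its vertex is $(e,v)$, then $A'$ has type K with $(e,v)\in\Pi(E)$.

\case{Case 2: $A$ has type K, with couple $E$.} Both $P^\pm$ are $\preceq t$. Suppose the curve of $A$ is kept. By Lemma \ref{bigon}, either $A'$ is complete with vertex in $\Pi(E)$, or it has type K and shares one of $P^\pm$, or it is wavy with a core and $P$ is one of $P^\pm$. Each gives what we need. If the curve is replaced, we have an annulus move from $\infty$. Then (d) holds, or $A'$ is a square ready at $t+1$.

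\case{Case 3: $A$ is a square.} If $A'$ does not cross $A$, then $A'=A$ or $A$ is a cell of $A'$, giving (b) or (c). The hexagon move $0\to\infty$ gives (d), and $0\to\pm1$ gives a neighbour, ready at $t+1$.

There remain the hexagon moves $\pm1\to0$ and the annulus moves to $\infty$. These replace the dominant curve. If the previous move were exceptional, it would have created that curve. The two moves would then have the same support, and $\nu_{t-1},\nu_{t+1}$ would be equal or adjacent, which is impossible on a geodesic. So $A$ is ready at $t-1$, and the new square or couple is ready at $t$.

\case{Case 4: $A$ is wavy and incomplete, and $A'$ has the same waves.} Assume (a). If a core disappears then $O(A)\subset O(A')$. Otherwise we use the vertex $P$. Either way the required assertion holds at $t+1$.

Assume (b) or (c). The cell in question is $v$-ready at $t$, so $P\preceq t$ or all four of its bridges have $(e,v)\preceq t$. If $A'$ has a core, it keeps a bridge of the cell and (a) follows. If $A'$ has four bridges, it keeps two by Lemma \ref{cyl} and (c) follows. Suppose $A'$ has no core and at most three bridges. Under (c), Lemma \ref{cyl} shows bridges have only been lost. Under (b), it shows only one cylinder has changed, and the new bridges lie in the same cell or a neighbouring cell. Either way (b) follows.

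Assume (d) with an annulus move. The couple $E$ of $A$ is ready at $t-2$, so the four cells containing it are ready at $t$. If $A'$ has no core, its bridges lie in one of these cells, giving (b) or (c). Suppose $A'$ has a core. The slope of $E$ is adjacent to $v$. Hence $P\preceq t$, or both bridges of $E$ have $(e,v)\preceq t$. This gives (a).

Assume (d) with a hexagon move. The previous square is ready at $t-1$. So the two cells containing the three bridges of $A$, and all couples in $A$, are ready at $t$. The new curve separates $\Sigma$, so the present move either has the same support and keeps the three bridges, or is an S-move. The cylinder with two bridges consists of the triangles $612$ and $345$, each with two sides on $\beta$. By our description of S-moves, it can neither be flipped nor turn into a core. So either the bridges of $A'$ lie in one of the two cells and $A'$ has no core, giving (b) or (c), or the other cylinder turns into a core, giving (a).

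\case{Case 5: $A$ is wavy and incomplete, and loses its waves.} If $A$ has a core, then $P\preceq t$. By Lemma \ref{bigon}, $A'$ has type K with $P\in\Pi(E)$, as required. So suppose $A$ has no core. Under (d), the previous move would have the same support, and the lists show $\nu_{t-1},\nu_{t+1}$ would be equal or adjacent. So (a), (b) or (c) holds. Under (a) we have $P\preceq t-1$, and every cell is ready at $t$.

If $A$ has four bridges, then $A'$ has the same four. They form a square ready at $t$, which suffices whether or not $A'$ is wavy.

If $A$ has three bridges, then $A'$ is a square containing them, and we claim it is ready at $t$. Under (b) it is the given cell or a neighbour. Under (a), either one of its couples is ready at $t-2$, or $(e,v)\preceq t-2$ for one of its bridges. In the latter event (R1) holds at $t$, because $v$ is the slope of one of its couples.

If $A$ has two bridges, we have an annulus move. Their couple is ready at $t$, under (b) directly and under (a) because its slope is adjacent to $v$. This suffices if $A'$ has type K. Otherwise the move is exceptional and $A'$ is a cell containing the couple. Any two such cells are at most two steps apart through neighbours, so $A'$ is ready at $t+1$.

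\smallskip
The induction is complete, so $\omega_N\preceq N$ and Theorem \ref{project} is proved. \done

\sect{4. One proof of Theorem \ref{short}.}

Large twists force a short path to visit prescribed curves. This reduces the theorem to comparing how quickly a sequence of curves can be visited in $\Pa(\Sigma)$ and in $\Pa(Y)$.

\begin{lemma}\label{visit}
Let $c_0,\ldots,c_N$ be curves of $Y$, each crossing the next. Suppose they are visited by a path of length $k$ in $\Pa(\Sigma)$ whose ends lie in $\Pa_\gamma$ and contain $c_0$ and $c_N$. Suppose every path in $\Pa(Y)$ visiting them has length at least $\ell\ge 1$. Then there are $\mu,\mu'\in\Pa_\gamma$ with $d(\mu,\mu')\le k$ and $d_\gamma(\mu,\mu')\ge\ell$.
\end{lemma}

\pf We claim there is a product $f=T_{c_1}^{n_1}\cdots T_{c_{N-1}}^{n_{N-1}}$ with the following property. For any path in $\Pa(Y)$ of length less than $\ell$, from a vertex containing $c_0$ to one containing $f(c_N)$, some path with the same length and initial vertex visits $c_0,\ldots,c_N$.

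This is trivial for $N=1$. For $N\ge2$, let $f'$ be such a product for $c_1,\ldots,c_N$. Then $f'(c_N)$ crosses $c_1$, since otherwise a path of length $0$ would visit $c_1$ and $c_2$. Put $f=T_{c_1}^{n_1}f'$. By \S2.4, for large $n_1$ each path in question visits $c_1$. Apply $T_{c_1}^{-n_1}$ to the path from that visit onwards, and use the property of $f'$. This proves the claim, and shows that no such path exists.

Now take the given path in $\Pa(\Sigma)$. For $i=N-1,\ldots,1$ in turn, apply $T_{c_i}^{n_i}$ to the portion after the visit to $c_i$. The result is a path of length $k$ whose ends lie in $\Pa_\gamma$ and contain $c_0$ and $f(c_N)$. \done

\sub{4.1. The $4$-holed torus.} View $Y$ as a sphere with poles $p,q$ and punctures $1,2,3,4$ along the equator. Write $41,12,23,34$ for the curves surrounding the four equatorial seams.

Four meridians separating the numbered punctures close up to a pants decomposition of $\Sigma$. A single move replaces any one of its curves by the equatorial curve crossing it. The resulting vertex is taken into $\Pa_\gamma$, keeping that equatorial curve, by two A-moves and an S-move. So the first $3m+1$ terms of the periodic sequence $41,12,23,34,41,\ldots$ are visited by a path of length $6m+6$, with ends as in Lemma \ref{visit}. The first half of Theorem \ref{short} now follows from the next lemma.

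\begin{lemma}
A path in $\Pa(Y)$ visiting $41,12,23,34$ has length at least $7$.
\end{lemma}

\pf Suppose the length is at most $6$. We may assume the path runs from the first visit to the last, so the visits divide it into three legs.

\case{At least two moves put $p,q$ in different parts and, if they lie on the middle leg, also put $2,4$ in different parts.} Let $h_1,h_2$ be half twists about $12$ and $23$. Apply $h_1$ to the middle leg and $h_1h_2$ to the last. This gives a path visiting $41$ and $h_1h_2(34)$. On forgetting $2$ and $3$, these become the two equatorial seams from $1$ to $4$, which are at distance $2$ in the Farey graph. So two moves of the new path put $1,4,p,q$ in different parts, and the assertion follows.

\case{At most one move has $\{p\}$ as a part, and likewise for $q$.} Forget $p$. It suffices to show that at least five moves survive. Record each curve by the two punctures it surrounds, so that a vertex gives two disjoint pairs and a move changes one of them. Let the vertices at the second and third visits be $\{12,y\}$ and $\{23,z\}$. The first leg can have length $1$ only if $y=3q$, the last only if $z=1q$, and the middle only if $y=z=4q$. If $y=3q$ and $z=1q$, each of $12,y$ meets each of $23,z$, and the middle leg has length at least $3$. In every case the total is at least $5$.

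\smallskip
Suppose some vertex has a curve surrounding just $p$ and $q$. By the first assertion, some move $M$ creates or destroys such a curve. It has parts $\{p\}$ and $\{q\}$, so no other move has either. A second move separating $p$ from $q$ must therefore have parts $\{p,i\}$ and $\{q,j\}$. The curves surrounding these two parts then persist up to an end of $M$. But both cross any curve surrounding just $p$ and $q$, and $M$ changes only one curve. This is a contradiction.

Hence, at every vertex, the pair of pants containing $p$ divides $\{1,2,3,4\}$ into two non-empty sets. This partition changes only when $\{p\}$ is a part, so at most once. It cannot separate a pair being visited. So it changes on the middle leg, from $3|412$ to $1|234$. The other three parts of that move meet $\{1,2,3,4\}$ in $\{1\}$, $\{3\}$ and $\{2,4\}$. The same holds for $q$, at a different move.

Now forget both poles. These two moves collapse, and the resulting path passes through the partitions $14|23$, $12|34$, $13|24$, $14|23$, $12|34$. So exactly four other moves occur, all four survive, and none lies between the two collapsed moves. In each of the four, the partitions of $p$ and $q$ agree, so $p$ and $q$ lie in the same part. The two collapsed moves lie on the middle leg and have $2,4$ in the same part. This contradicts the first assertion. \done

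\sub{4.2. The $1$-holed surface of genus $2$.} View $Y$ as $\mathbb{R}^2/\mathbb{Z}^2$ with punctures $p=(0,0)$, $x=(\frac14,0)$ and $q=(\frac12,0)$. Let $v_0$ be the horizontal circle at height $\frac12$, and let $w_1,w_2,w$ be the vertical circles at $\frac18,\frac38,\frac34$. Let $s_0$ bound a thin disc about the segment $[0,\frac12]\times\{0\}$, and let $b_0$ be the bridge in this disc passing just above $x$.

Let $h$ push $x$ once downwards around its vertical circle. It is a product of opposite twists about $w_1$ and $w_2$. Write $v_k,s_k,b_k$ for the images of $v_0,s_0,b_0$ under $h^k$. Then $b_1$ passes just below $x$, and $b_k$ misses $v_{k-1}$, $v_k$ and $w$. The only bridge inside $s_0$ missing $v_{-1}$ is $b_0$, and the only one missing $v_1$ is $b_1$. Also $b_1$ crosses $v_{-1}$ twice. From (\ref{ivanov}) we obtain two further facts.
\begin{enumerate}
\item[(I1)] A bridge missing $w$ crosses $v_j$ and $v_k$ at least $2|j-k|-4$ times in total, because it crosses both $w_1$ and $w_2$.
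\item[(I2)] The only curve missing both $b_0$ and $b_3$ is $w$, because such a curve also misses $w_1$ and $w_2$.
\end{enumerate}

We apply Lemma \ref{visit} to the sequence
$$s_0,\ v_{-1},\ w,\ v_3,\ s_2,\ v_1,\ w,\ v_5,\ s_4,\ \ldots,\ s_{2m},$$
in which each block of four terms is the image under $h^2$ of the one before.

Close up the bridges $b_k$ to curves $\alpha_k=h^k\alpha_0$ of $\Sigma$, and the segment $[\frac12,1]\times\{0\}$ to a curve $\delta$ disjoint from them. Each of these curves crosses $\gamma$ once. Close up the two vertical waves at $p$ and $q$ to a separating curve $\sigma$ missing them all. Put
$$E_k=\{v_k,\alpha_k,\alpha_{k+1},\delta\},\qquad L_k=\{\sigma,\alpha_k,\alpha_{k+1},\delta\}.$$
Then $L_k$ is adjacent to $E_k$ and to $L_{k+1}$. In $E_k$, single moves replace $\delta$ by $s_k$, or $\alpha_k$ by $v_{k+1}$, or $\alpha_{k+1}$ by $v_{k-1}$. In $L_k$, a single move replaces $\delta$ by $w$. Writing $[c]$ for the vertex so obtained containing $c$, we have a path of length $12$:
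$$[s_0],\ E_0,\ [v_{-1}],\ E_0,\ L_0,\ [w],\ L_0,\ L_1,\ L_2,\ E_2,\ [v_3],\ E_2,\ [s_2].$$
An A-move and an S-move take $[s_k]$ into $\Pa_\gamma$, keeping $s_k$. So the whole sequence is visited by a suitable path of length $12m+4$. It remains to bound from below the length of a path in $\Pa(Y)$ visiting it.

\sub{4.3. Weights and heights.} A vertex of $\Pa(Y)$ has \textit{type} $1$, $2$ or $3$ according to its number of non-separating curves, which all have the same slope. Type $1$ contains the boundary of a disc holding all three punctures, and a seam inside this disc. Type $2$ contains one seam, and type $3$ contains none. S-moves occur only in type $1$, and keep the disc and the seam.

For $r\in\{p,q\}$, let $\pi_r$ be the forgetful map retaining only $x$ and $r$. Say $r$ \textit{sees} an A-move if it survives under $\pi_r$. There are three kinds of A-move.
\begin{itemize}
\item A \textit{switch} replaces the seam in a disc by one with a different pair of ends. It is seen by neither $p$ nor $q$.
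\item A move between types $1$ and $2$, or within type $2$, keeps the seam. If this is a bridge, both $p$ and $q$ see the move. If it joins $x$ to one of $p,q$, only the other does.
\item A move between types $2$ and $3$, or within type $3$, has two punctures in its support. If these are $p,q$, neither sees it. If they are $x,r$, only $r$ does.
\end{itemize}
Give an A-move \textit{weight} $1$, $\frac12$ or $0$ according as it is seen by none, one or both of $p,q$. Give S-moves weight $0$. Creating or destroying a bridge has weight $1$, and an A-move between vertices without bridges has weight at least $\frac12$. If a path has $S$ S-moves and $r$ sees $n_r$ of its A-moves, then
\begin{equation}\label{count}
\text{length}=S+\tfrac12(n_p+n_q)+\text{weight}.
\end{equation}

\begin{lemma}\label{light}
Suppose the first vertex of a path contains a bridge $b$, and no later vertex contains a bridge.

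(i) If the weight is less than $2$, every non-separating curve on the path crosses $b$ at most once, and those appearing before an S-move miss $b$.

(ii) If the weight is at most $2$ and the last vertex has type $3$, then that vertex has a curve missing $b$.
\end{lemma}

\pf Suppose the first move is a switch. While the type remains $1$, the disc contains $b$. When a move of weight $\frac12$ leads to type $2$, the bridge $b$ meets its support in one seam missing the curve replaced, so it crosses the new curve once. In (i) the path can go no further. In (ii) it ends with one more move, which keeps both non-separating curves.

Suppose instead the first move leads to type $3$. The new curve crosses $b$ once, and the two curves flanking $x$ miss $b$. A further move of weight $1$ keeps both flanking curves. A move of weight $\frac12$ replaces one of them, and as before the new curve crosses $b$ once. It either exchanges $x$ with a neighbouring puncture or joins them by a seam. In both cases, a second move of weight $\frac12$ ending in type $3$ keeps the other flanking curve. No S-move occurs on these paths. \done

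Say a horizontal curve has \textit{$r$-height} $k$ if it has the same algebraic intersection number as $v_k$ with the straight seam from $x$ to $r$. Two distinct and disjoint horizontal curves have $(p,q)$-heights differing by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. Under $\pi_r$, give a seam the height of the horizontal curve missing it. A horizontal vertex then projects either to a seam with one height $\{k\}$, or to a pair of curves with heights $\{k,k+1\}$. A horizontal move seen by $r$ acts by $\{k\}\leftrightarrow\{k,k\pm1\}$ or $\{k-1,k\}\leftrightarrow\{k,k+1\}$. The curve $s_k$ projects to a seam of height $k$.

\sub{4.4. The lower bound.} Take a path in $\Pa(Y)$ visiting our sequence. Choose the visit to $v_{2k-1}$ as early as possible after that to $s_{2k}$, and the visit to $v_{2k+3}$ as late as possible before that to $s_{2k+2}$. We consider three kinds of subpath.
\begin{itemize}
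\item The $m$ \textit{periods} run from $s_{2k}$ to $s_{2k+2}$.
\item The $m$ \textit{transits} run from $v_{2k-1}$ through $w$ to $v_{2k+3}$.
\item The $m-1$ \textit{turns} run from $v_{2k+1}$ through $s_{2k}$ to $v_{2k-1}$.
\end{itemize}
Transits and turns do not overlap. Using $h$, we may take $k=0$ when studying any one of them. Reflection in a horizontal line, combined with a power of $h$, lets us reverse time.

\case{Step 1: each period has $S\ge2$ and $n_p,n_q\ge6$.} There are S-moves between the visits to $v_{-1}$ and $w$, and between those to $w$ and $v_3$. Let $j$ and $j'$ be the heights of the seam under $\pi_r$ at the first and last S-moves of the transit. Before the visit to $v_{-1}$, the puncture $r$ sees at least one move. So before the first of these S-moves it sees at least $\max(2,j+2)$. Likewise, after the last it sees at least $\max(2,4-j')$. If $j=j'$ these total at least $6$. Otherwise $r$ sees at least two more moves in between.

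If $S=2$ and $n_r=6$, these bounds are attained. Then the first move seen by $r$ is $\{0\}\to\{-1,0\}$. Up to the visit to $v_{-1}$, it sees at most one more, namely $\{-1,0\}\to\{-1\}$.

\case{Step 2: each turn and each transit has weight at least $2$.} By considering heights, each of $p,q$ sees at least two moves of the subpath. This suffices if no vertex contains a bridge. Otherwise, suppose the weight is less than $2$. Reversing time if necessary, the vertices containing a bridge form an initial segment, and all contain the same bridge $b$.

In a transit, $b$ misses $v_{-1}$. By Lemma \ref{light}(i) it misses $w$ and crosses $v_3$ at most once. This contradicts (I1).

In a turn, suppose the segment includes the visit to $s_0$. Then $b=b_1$, which crosses $v_{-1}$ twice, contrary to Lemma \ref{light}(i). So $b$ is destroyed before that visit. Afterwards each of $p,q$ sees a move, so the weight is at least $2$, again a contradiction.

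\case{Step 3: if a period has $S=2$ and $n_p=n_q=6$, and overlaps two turns of weight $2$, then its transit has weight greater than $2$.}

We first describe the vertex visiting $v_{-1}$. Consider the move creating this curve. By Step 1, the non-separating curves it keeps have heights among $(0,0)$, $(0,-1)$ and $(-1,0)$, and the last two cannot both occur. So we may suppose they all have $p$-height $0$. The move then introduces the $p$-height $-1$, and is the first move of the period seen by $p$. All earlier vertices of the period therefore have type $1$, or type $2$ with a seam from $x$ to $p$. There are three possibilities.
\begin{itemize}
\item If $q$ saw no earlier move, this one replaces $s_0$ and is seen by both $p$ and $q$. It keeps a bridge, which must be $b_0$.
\item If $q$ saw one earlier move, this one leads from type $2$ to a vertex of type $3$ containing $v_0$ and $v_{-1}$.
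\item If $q$ saw two, this one starts in type $1$ and is seen only by $p$. So it keeps a seam from $x$ to $q$, and a switch has occurred. The turn then has weight at least $\frac52$, which is excluded.
\end{itemize}
Thus the transit starts at a vertex containing $b_0$, or at one of type $3$ containing $v_{-1},v_0$. Symmetrically, it ends at a vertex containing $b_3$, or at one of type $3$ containing $v_2,v_3$. Moreover, each of $p,q$ sees exactly four of its moves. Suppose its weight is $2$.

If the ends contain $b_0$ and $b_3$, then one move destroys $b_0$, another creates $b_3$, and only S-moves can lie between. Either these are two switches in one disc, or they keep the same two non-separating curves. In both cases a curve other than $w$ misses $b_0$ and $b_3$, contradicting (I2).

If only one end contains a bridge, say $b_0$, then the weight does not allow a bridge to be created. By Lemma \ref{light}(ii), a curve of the last vertex misses $b_0$. But $v_2$ and $v_3$ cross $b_0$ by (I1). The third curve separates $p$ from $q$ in the complement of $v_2\cup v_3$, so crosses $b_0$ an odd number of times. This is a contradiction.

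If both ends have type $3$, some vertex contains a bridge $b$, since otherwise the weight is at least $4$. Then the first move creates $b$, the last destroys it, and all vertices between contain it. So $b$ misses $w$ and crosses each of $v_{-1},v_3$ at most once, contradicting (I1). This completes Step 3.

\smallskip
By (\ref{count}) and Steps 1 and 2, the path has length at least $8m+2m+2(m-1)$. By Step 3, each of the $m-2$ inner periods gives an excess of at least $\frac12$ in its own count, in its transit, or in an overlapping turn. A turn overlaps only two periods. So the length is at least
$$12m-2+\tfrac14(m-2)=12m+\tfrac14(m-10).$$
Lemma \ref{visit} completes the proof of Theorem \ref{short}. \done

\sect{5. One proof of Theorem \ref{main}.}

Clearly (ii) implies (iii) and (iv). Assume (i). An intersection of totally geodesic subgraphs is totally geodesic, so for (ii) it is enough to consider a single curve $\gamma$. If $\kappa(\Sigma)\le2$, then $\Pa_\gamma$ is a vertex or a Farey graph, and [APS1] applies. If $\kappa(\Sigma)=3$ and $\gamma$ separates, then either $\gamma$ is a $2$-handle multicurve and [APS2] applies, or it cuts off a pair of pants and [ALPS, Theorem 1.2] applies.

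So let $\kappa(\Sigma)=3$ and let $\gamma$ be non-separating. If $\Pa_\gamma$ is not totally geodesic, there is a geodesic $\nu_0,\ldots,\nu_N$ with ends in $\Pa_\gamma$ and $\gamma\notin\nu_1$. Then $\nu_1$ contains $\nu_0-\{\gamma\}$. Theorem \ref{project}, applied to $\nu_1,\ldots,\nu_N$, gives $d(\nu_0,\nu_N)\le N-1$. This is a contradiction, and (ii) follows.

Now let $\kappa(\Sigma)\ge4$. If $\Sigma=\Sigma_{2,1}$, Theorem \ref{short} with $m\ge27$ shows that (iii) and (iv) fail. In every other case $k=2g+n-2\ge4$. Choose a multicurve $Q$ of $g$ curves with connected complement, and let $\gamma\in Q$. Cutting along $Q-\{\gamma\}$ gives $\Sigma_{1,k}$. This contains a copy of $\Sigma_{1,4}$ containing $\gamma$, one of whose boundary components surrounds $k-3$ punctures.

Take the vertices given by Theorem \ref{short} for this copy, with $m\ge7$, and extend both by the same curves to pants decompositions of $\Sigma$ containing $Q$. Their distance in $\Pa(\Sigma)$ is at most $6m+6$. Forgetting all but one of the $k-3$ punctures shows their distance in $\Pa_Q$ is at least $7m$. So $\Pa_Q$ is not convex, and (iii) fails. Finally, $\Pa_Q$ is an intersection of strata of non-separating curves, and these strata are all equivalent under the mapping class group. So (iv) fails as well. \done

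\sect{6. One proof of Corollary \ref{finite}.}

If $\kappa(\Sigma)\le3$, all strata are totally geodesic. By Lecuire's observation [ALPS, Appendix], this implies that any two vertices are joined by only finitely many geodesics.

If $\kappa(\Sigma)\ge4$, Theorem \ref{main} gives a curve $\gamma$ and a geodesic with ends in $\Pa_\gamma$ that passes through a vertex crossing $\gamma$. Its images under the powers of $T_\gamma$ are distinct geodesics with the same ends. \done

\bigskip\noindent\textbf{References.}

\setlength{\parindent}{0em}\setlength{\parskip}{0.5em}

[ALPS] J. Aramayona, C. Lecuire, H. Parlier, K. J. Shackleton, \textit{Convexity of strata in diagonal pants graphs of surfaces} : Publicacions Matem\`atiques \textbf{57} (2013); arXiv:1111.1187.

[APS1] J. Aramayona, H. Parlier, K. J. Shackleton, \textit{Totally geodesic subgraphs of the pants complex} : Mathematical Research Letters \textbf{15} (2008) 309--320.

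[APS2] J. Aramayona, H. Parlier, K. J. Shackleton, \textit{Constructing convex planes in the pants complex} : Proceedings of the American Mathematical Society \textbf{137} (2009) 3523--3531.

[B] J. F. Brock, \textit{The Weil-Petersson metric and volumes of $3$-dimensional hyperbolic convex cores} : Journal of the American Mathematical Society \textbf{16} (2003) 495--535.

[E] J. L. Est\'evez, \textit{Large flats in the pants graph} : arXiv:1306.3170.

[HT] A. E. Hatcher, W. P. Thurston, \textit{A presentation for the mapping class group of a closed orientable surface} : Topology \textbf{19} (1980) 221--237.

[I] N. V. Ivanov, \textit{Subgroups of Teichm\"uller modular groups} : Translations of Mathematical Monographs \textbf{115}, American Mathematical Society (1992).

[MasMi] H. A. Masur, Y. N. Minsky, \textit{Geometry of the complex of curves II: Hierarchical structure} : Geometric and Functional Analysis \textbf{10} (2000) 902--974.

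[TZ] S. J. Taylor, A. Zupan, \textit{Products of Farey graphs are totally geodesic in the pants graph} : Journal of Topology and Analysis \textbf{8} (2016); arXiv:1307.7268.

[W] S. A. Wolpert, \textit{Geometry of the Weil-Petersson completion of Teichm\"uller space} : Surveys in Differential Geometry VIII, International Press (2003).

\end{document}
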